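\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}
\title{Delta-convex polynomials in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the results of Kalton, Konyagin and Vesel\'y on quadratic forms to continuous polynomials of any degree on a Banach space $X$. (a) All cubic forms are differences of convex polynomials if and only if $X$ is isomorphic to a Hilbert space. (b) All cubic forms on UMD-spaces and on $C(K)$ spaces are delta-convex. (c) All polynomials on a UMD-space are delta-convex if and only if it has some cotype $q<4$. Thus all polynomials of degree $m$ on an infinite-dimensional $L_p(\mu)$ are delta-convex exactly for $1<p\le\infty$ when $m=3$, and exactly for $1<p<4$ when $m\ge4$. We also find the order of smoothness that forces delta-convexity, and the range of martingale cotype in which the UMD-operator criterion holds for all polynomials.
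\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $X$ is a real Banach space, and polynomials are real-valued and continuous. A function on $X$ is \emph{delta-convex} if it is a difference of two continuous convex functions. For $s=d+\alpha>2$, with $d$ an integer and $0<\alpha\le1$, a function is \emph{of class $C^s$} if its $d$-th Fr\'echet derivative exists and is $\alpha$-H\"older on bounded sets. (So $C^3$ stands here for $C^{2,1}$.) We study three scales of properties of $X$.
\begin{enumerate}
\item[(D$_m$)] \emph{Every polynomial of degree at most $m$ is a difference of two convex polynomials.}
\item[(dc$_m$)] \emph{Every polynomial of degree at most $m$ is delta-convex.}
\item[(C$^s$dc)] \emph{Every function of class $C^s$ is delta-convex.}
\end{enumerate}

Kalton, Konyagin and Vesel\'y \cite{KKV} treated the case $m=2$. They showed that a quadratic form is a difference of nonnegative ones exactly when its operator $X\to X^*$ factors through a Hilbert space, and is delta-convex exactly when this operator is a UMD-operator. Hence $L_p$ has (D$_2$) iff $p\ge2$, and (dc$_2$) iff $p>1$. Beyond quadratic forms, the closest results we know are the following. Finite-dimensional spaces have (D$_m$) for all $m$ (see \cite{AH}). Functions with Lipschitz derivative are delta-convex if $X$ has modulus of convexity of power type 2 \cite{DVZ}, but need not be on $\ell_p$, $2<p<\infty$ \cite{Zel}.

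In Section~\ref{S1} we prove that (D$_3$) characterizes the spaces isomorphic to Hilbert spaces.

In Section~\ref{S2} we show that UMD-spaces and $C(K)$ spaces, which have (dc$_2$) by \cite{KKV}, even have (dc$_3$). For $C(K)$ this rests on a Grothendieck inequality for martingale paraproducts (Proposition~\ref{para}).

Section~\ref{S3} contains the main result, Theorem~\ref{main}. A UMD-space has (dc$_m$), for one or for all $m\ge4$, iff it has some cotype $q<4$. It has (C$^s$dc) iff it has some cotype $q<\min\{s,4\}$. These cotype conditions are necessary in every Banach space. We also extend the operator criterion of \cite{KKV}: if $X$ has martingale cotype $q<3$, a polynomial $P$ is delta-convex iff every $P''(x)$ is a UMD-operator.

In Section~\ref{S4} we determine which $L_p(\mu)$ spaces have each of the properties, show that the bound $q<3$ is sharp, and state what remains open outside the class of UMD-spaces.

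\section{Differences of convex polynomials}\label{S1}

We write $B_X$ for the closed unit ball and $\|P\|=\sup_{B_X}|P|$. The letters $c,C$ denote positive constants which may change from line to line. If a family of polynomials of bounded degree is uniformly bounded on some ball, then it is uniformly bounded, with all derivatives, on every ball. Every net in such a family has a pointwise cluster point, which is again a polynomial. We say that $Q$ \emph{controls} $P$ if both $Q\pm P$ are convex.

\begin{fact}\label{quot}
Let $X$ be infinite-dimensional and $E\subset X$ a finite-dimensional subspace. Suppose that $p=2$, or that $2<p<\infty$ and $X$ has no cotype $q<p$. Then for each $n$ there is an operator $A\colon X\to\ell_p^n$ with $A|_E=0$, $\|A\|\le4$ and $A(B_X)\supset B_{\ell_p^n}$.
\end{fact}

Indeed, $E^\perp$ has no type greater than the conjugate exponent $p^*$, since otherwise $X^*$ would have that type and $X$ a cotype less than $p$. The theorems of Dvoretzky and Maurey--Pisier \cite{MP} give $J\colon\ell_{p^*}^n\to E^\perp$ with $2\|a\|\le\|Ja\|\le4\|a\|$. Take $A=J^*|_X$.

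\begin{fact}[Deville \cite{Dev}]\label{dev}
Suppose that $X$ admits a nonzero $C^\infty$ function with bounded support and is not isomorphic to a Hilbert space. Then $X$ contains an isomorphic copy of $c_0$, or of $\ell_p$ for an even integer $p\ge4$.
\end{fact}

We also use the standard estimate, obtained by averaging over signs, for the diagonal of an $i$-linear form $S$ on $\ell_p$:
\begin{equation}\label{diag}
\bigl\|\bigl(S(e_j,\dots,e_j)\bigr)_j\bigr\|_{p/(p-i)}\le\|S\|\qquad(1\le i<p).
\end{equation}

\begin{theorem}\label{hilbert}
The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a Hilbert space;
\item[(ii)] $X$ has {\rm(D$_m$)} for every $m$;
\item[(iii)] every cubic form on $X$ is a difference of two convex polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
On a Hilbert space, a comparison of second derivatives shows that every polynomial of degree $m$ is controlled by a multiple of $(1+\|x\|^2)^m$. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume that (iii) holds and (i) fails.

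The cubic forms controlled by a polynomial of degree and norm at most $N$ form a closed, convex, symmetric set. By Baire's theorem, there are $N,C$ such that each cubic form $P$ is controlled by some $Q$ with $\deg Q\le N$ and $\|Q\|\le C\|P\|$. Since $P$ is odd, we may take $Q$ even with $Q(0)=0$. Then $Q\ge0$.

\smallskip\noindent\emph{Step 1: a coercive polynomial.}
Let $E\subset X$ be finite-dimensional. Choose $x_1^*,\dots,x_n^*\in B_{X^*}$ with $\max_j x_j^*(h)\ge\|h\|/2$ on $E$. Take $A\colon X\to\ell_2^n$ from Fact~\ref{quot}, and $y_j\in B_X$ such that $Ay_j$ is the $j$-th unit vector. The form $P(x)=\sum_j(Ax)_j^2\,x_j^*(x)$ has norm at most 16. Let $Q$ control it as above. For $h\in E$,
\begin{align*}
2x_j^*(h)&=P(h+y_j)+P(h-y_j)-2P(h)\\
&\le Q(h+y_j)+Q(h-y_j)\le Q(2h)+Q(2y_j).
\end{align*}
So $Q(2h)\ge\|h\|-C$ on $E$, with $C$ independent of $E$. A cluster point, as $E$ increases, is a polynomial $Q_0$ with
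\begin{equation}\label{coer}
Q_0(0)=0,\qquad Q_0(x)\ge\tfrac12\|x\|-C\quad(x\in X).
\end{equation}
Composing $Q_0$ with a smooth cutoff, we see that Fact~\ref{dev} applies. Polynomials on $c_0$ are weakly sequentially continuous, so \eqref{coer} excludes $c_0$. Thus $X$ contains a sequence $(e_j)$ equivalent to the basis of $\ell_p$, for an even $p\ge4$.

\smallskip\noindent\emph{Step 2: functionals.}
We claim that $S(e_j,\dots,e_j)\not\to0$ for some bounded $p$-linear form $S$ on $X$. The argument is of the kind introduced by Kurzweil \cite{Kur}. If the claim fails, then, using also \eqref{diag}, $Q_0^{(i)}(x)(e_j,\dots,e_j)\to0$ for all $x$ and $1\le i\le p$. Fix $R>0$ and let $t=Rn^{-1/p}\le1$. By Taylor's formula we can choose successively $j_1<\dots<j_n$ so that the points $x_k=t(e_{j_1}+\dots+e_{j_k})$ satisfy $Q_0(x_k)\le Q_0(x_{k-1})+C_Rt^{p+1}$. Then $Q_0(x_n)\le C_RR^pt$, which tends to 0 as $n\to\infty$, while $\|x_n\|\ge cR$. For large $R$ this contradicts \eqref{coer}.

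Put $z_j^*=S(\cdot,e_j,\dots,e_j)$. After passing to a subsequence, $|z_j^*(e_j)|\ge c$. By \eqref{diag} with $i=p-1$, we have $\sum_j|z_j^*(x)|^p\le C\|x\|^p$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Take $A\colon X\to\ell_2^n$ and $y_j$ as before, now for $E=\operatorname{span}\{e_1,\dots,e_n\}$. By H\"older's inequality, the forms
\[
P(x)=n^{2/p-1/2}\sum_{j\le n}(Ax)_j\,z_j^*(x)^2
\]
are bounded uniformly in $n$. Let $Q$ control $P$ as above. Since $Q$ is even, for $0<t\le1$ we have
\[
ctn^{2/p-1/2}\le P''(ty_j)(e_j,e_j)\le Q''(ty_j)(e_j,e_j)\le Q''(0)(e_j,e_j)+Ct^2.
\]
Averaging $Q''(0)(v,v)$ over $v=\sum_{j\le n}\pm e_j$ gives $\sum_{j\le n}Q''(0)(e_j,e_j)\le Cn^{2/p}$. Hence $ctn^{2/p-1/2}\le Cn^{2/p-1}+Ct^2$. For $t=n^{1/p-1/2}$ this says that $n^{1/p}$ is bounded, which is absurd.
\end{proof}

\section{Delta-convex cubic forms}\label{S2}

Give $\Gamma^n=\{-1,1\}^n$ the uniform probability. Let $\Sigma_k$ be generated by the first $k$ coordinates, and write $\E_k=\E(\cdot|\Sigma_k)$. A vector-valued function $f$ on $\Gamma^n$ is identified with the \emph{Walsh--Paley martingale} $f_k=\E_kf$, $0\le k\le n$. Martingales are of this kind unless we say otherwise. The difference $df_k=f_k-f_{k-1}$ is the $k$-th coordinate $\omega_k$ times a $\Sigma_{k-1}$-measurable vector. In particular, even functions of $df_k$ are $\Sigma_{k-1}$-measurable.

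An operator $T$ is a \emph{UMD-operator} if $\E\|\sum_k\epsilon_kTdf_k\|^2\le C\,\E\|f_n\|^2$ for all martingales and all constant signs $\epsilon_k$. A space is a \emph{UMD-space} if its identity is such an operator.

For $\phi\colon X\to\R$ and a closed ball $B$, put
\begin{gather*}
\Delta^2\phi(x,y)=\phi(x+y)+\phi(x-y)-2\phi(x),\\
V(\phi,f)=\E\sum_k|\Delta^2\phi(f_{k-1},df_k)|,\qquad[\phi]_B=\sup_fV(\phi,f),
\end{gather*}
where $f$ runs over the $B$-valued martingales. We abbreviate $[\phi]_{B_X}$ to $[\phi]$. Lifting the final values of a martingale shows that, for an operator $A\colon X\to Y$,
\begin{equation}\label{lift}
[\phi\circ A]\ge[\phi]\qquad\text{if }A(B_X)\supset B_Y.
\end{equation}

\begin{fact}[{\cite[Lemma 2.4]{KKV}}]\label{kkv}
A continuous $\phi$ is delta-convex iff there is a continuous $\varrho\colon X\to[0,\infty)$ with $V(\phi,f)\le\E\varrho(f_n)$ for all martingales $f$.
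\end{fact}

\begin{lemma}\label{crit}
{\rm(a)} If $\phi$ is continuous and $[\phi]_{rB_X}<\infty$ for all $r$, then $\phi$ is delta-convex.

{\rm(b)} Let $\mathcal E$ be a Banach space of delta-convex functions on $X$, on which the point evaluations and the dilations $\phi\mapsto\phi(r\,\cdot)$ are bounded. Then $[\phi]\le C\|\phi\|_{\mathcal E}$ on $\mathcal E$.
\end{lemma}

\begin{proof}
(a) We stop as in \cite[Lemma 2.6]{KKV}. Let $\tau_0=0$. For $j\ge1$, let $\tau_j$ be the first $k<n$ with $\max\|f_k\pm df_{k+1}\|>j$, or $n$ if there is none. Conditionally on the past at time $\tau_{j-1}$, the part of $f$ between $\tau_{j-1}$ and $\tau_j$ is a constant or $jB_X$-valued martingale. So it contributes at most $[\phi]_{jB_X}\p(\tau_{j-1}<n)$ to $V(\phi,f)$. For $j\ge2$, Doob's inequality gives
\[
\p(\tau_{j-1}<n)\le2\,\p\bigl(\max_k\|f_k\|>j-1\bigr)\le2\,\E(\|f_n\|-j+2)^+ .
\]
Thus Fact~\ref{kkv} applies with the locally finite sum $\varrho(x)=2\sum_{j\ge1}[\phi]_{jB_X}(\|x\|-j+2)^+$.

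(b) The sets $\{\phi:[\phi]_{N^{-1}B_X}\le N\}$ are closed, convex and symmetric, and they cover $\mathcal E$ by Fact~\ref{kkv}. So one of them is a neighborhood of 0. Now use $[\phi]=[\phi(N\,\cdot)]_{N^{-1}B_X}$.
\end{proof}

Let $P(x)=\Lambda(x,x,x)$ with $\Lambda$ symmetric and trilinear. Then $\Delta^2P(x,y)=6\Lambda(x,y,y)$. Hence, with suitable $\Sigma_{k-1}$-measurable signs $\epsilon_k$,
\begin{equation}\label{cubic}
V(P,f)=6\,\E\sum_k\epsilon_k\Lambda(f_{k-1},df_k,df_k).
\end{equation}
In a UMD-space this is estimated by a randomization familiar from bilinear harmonic analysis (compare \cite{DLMV}).

\begin{theorem}\label{umd3}
Every UMD-space has {\rm(dc$_3$)}.
\end{theorem}

\begin{proof}
Quadratic forms are covered by \cite[Theorem 2.13]{KKV}. Let $f$ be $B_X$-valued. The functional $\epsilon_k\Lambda(\cdot,df_k,df_k)$ is $\Sigma_{k-1}$-measurable, so $f_{k-1}$ can be replaced by $f_n$ in \eqref{cubic}. With new independent random signs $r_k$,
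\[
V(P,f)=6\,\E\E_r\Lambda\Bigl(f_n,\sum_kr_k\epsilon_kdf_k,\sum_kr_kdf_k\Bigr)\le6\|\Lambda\|\,\E\E_r\Bigl\|\sum_kr_kdf_k\Bigr\|^2\le C\|\Lambda\|.
\]
We used that, at each point of $\Gamma^n$, $(r_k\epsilon_k)$ is distributed as $(r_k)$. Homogeneity and Lemma~\ref{crit}(a) complete the proof.
\end{proof}

The spaces $C(K)$ need a different argument. Fix a symmetric trilinear form $\Lambda$ of norm at most 1 on $\ell_\infty^N$, with coefficients $\lambda_{abc}$. Let $F=(F^a)$, $G=(G^b)$, $H=(H^c)$ be $N$-tuples of real rectangular matrices, of any sizes for which the products $F^aG^bH^c$ are defined and square. Put
\[
\Lambda(F,G,H)=\sum_{a,b,c}\lambda_{abc}\tr(F^aG^bH^c).
\]
This is invariant under cyclic permutations of $F,G,H$. We write $|\cdot|$ for Euclidean norms, including the Hilbert--Schmidt norm. The next lemma is a known multilinear Grothendieck inequality (see Blei \cite{Blei}); we include the usual truncation proof.

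\begin{lemma}\label{blei}
If all $|F^a|,|G^b|,|H^c|\le1$, then $|\Lambda(F,G,H)|\le\kappa:=2\cdot18^3$.
\end{lemma}

\begin{proof}
Let $\kappa_0\le\sum|\lambda_{abc}|$ be the best bound over all sizes. Take independent vectors $u,v,w$ of independent random signs, and put $\xi^a=u^TF^av$, $\eta^b=v^TG^bw$, $\zeta^c=w^TH^cu$. Then $\Lambda(F,G,H)=\E\Lambda(\xi,\eta,\zeta)$. These variables have second moments at most 1 and fourth moments at most 9. Write $\xi=\xi'+\xi''$, where $\xi'$ retains the values of modulus at most 18, and likewise for $\eta,\zeta$. The coordinates of $\xi'',\eta'',\zeta''$ have $L_2$-norms at most $1/6$, and
\[
\Lambda(\xi,\eta,\zeta)=\Lambda(\xi',\eta',\zeta')+\Lambda(\xi'',\eta,\zeta)+\Lambda(\xi',\eta'',\zeta)+\Lambda(\xi',\eta',\zeta'').
\]
The expectation of a product of functions of $(u,v)$, $(v,w)$ and $(w,u)$ is the trace of a product of three matrices, whose Hilbert--Schmidt norms are the $L_2$-norms of the functions. Hence $\kappa_0\le18^3+3\kappa_0/6$.
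\end{proof}

For a function $G$ on $\Gamma^n$ with values in a Euclidean space, define
\[
\|G\|_*=\max_j\bigl\|\E_j|G-G_j|^2\bigr\|_\infty^{1/2}=\max_j\Bigl\|\E_j\sum_{k>j}|dG_k|^2\Bigr\|_\infty^{1/2}\le\|G\|_\infty
\]
and $\widehat G=(dG_1,\dots,dG_n)$. The $k$-th block of $d\widehat G_k$ is $dG_k$ and its other blocks vanish, so $\|\widehat G\|_*=\|G\|_*$. We approximate $\widehat G$ by a bounded function, in the spirit of Garnett and Jones \cite{GJ}.

\begin{lemma}\label{split}
There is an absolute constant $M\ge1$ such that, if $\|G\|_*\le1$, then $\widehat G=U+W$, where $\|U\|_\infty\le M$, $\|W\|_*\le1/18$, and the $k$-th block of $U_j=\E_jU$ vanishes for $k>j$.
\end{lemma}

\begin{proof}
Let $x_k=|dG_k|^2$ and $R_k=\sum_{i>k}x_i$. Then $\E_kR_k\le1$, and $x_k$ is $\Sigma_{k-1}$-measurable. Therefore $x_k\le1$ and
\[
\E_kR_k^2\le2\,\E_k\sum_{i>k}x_i\,\E_{i-1}R_{i-1}\le2.
\]
Let $10\delta=18^{-2}$. Comparison with an integral gives, for each $j$,
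\begin{equation}\label{int}
\sum_{k\le j}x_ke^{-2\delta(R_k-R_j)}\le e^{2\delta}\int_0^\infty e^{-2\delta t}\,dt\le\frac1\delta .
\end{equation}
Put $z_k=e^{-\delta R_k}$, so that $\E_kz_k\ge1-\delta\ge1/2$. Define
\[
w_k=z_k/\E_kz_k,\qquad U=(w_k\,dG_k)_{k\le n},\qquad W=((1-w_k)\,dG_k)_{k\le n}.
\]
Since $\E_kw_k=1$, the $k$-th blocks of $U_j$ and $W_j$ vanish for $k>j$. By \eqref{int} with $j=n$, we have $|U|^2\le4/\delta=:M^2$.

The conditional variance of $z_j$ given $\Sigma_j$ satisfies $\Var_jz_j\le\E_j(1-z_j)^2\le2\delta^2$. For $k\le j$, $w_k$ is $z_j$ times the $\Sigma_j$-measurable factor $e^{-\delta(R_k-R_j)}/\E_kz_k$. So $\Var_jw_k\le8\delta^2e^{-2\delta(R_k-R_j)}$, and \eqref{int} yields
\[
\E_j|W-W_j|^2=\sum_{k\le j}x_k\Var_jw_k+\E_j\sum_{k>j}x_k\Var_kw_k\le8\delta+8\delta^2\le18^{-2}.\qedhere
\]
\end{proof}

For tuples of matrix-valued functions, $\|\cdot\|_\infty$ and $\|\cdot\|_*$ denote the maxima over the $N$ members. Define
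\[
\Pi(F,G,H)=\E\sum_{k=1}^n\Lambda(F_{k-1},dG_k,dH_k).
\]

\begin{proposition}\label{para}
$|\Pi(F,G,H)|\le4\kappa M^3\|F\|_\infty\|G\|_*\|H\|_*$.
\end{proposition}

\begin{proof}
Put $\nu(F)=M^{-1}\|F\|_\infty+\|F\|_*\le2\|F\|_\infty$. For our fixed $\Lambda$, let $\gamma$ be the best constant, over all sizes of matrices, in
\[
|\Pi(F,G,H)|\le\gamma\,\nu(F)\|G\|_*\|H\|_* .
\]
By Cauchy--Schwarz, $\gamma\le M\sum|\lambda_{abc}|<\infty$. Suppose $\nu(F),\|G\|_*,\|H\|_*\le1$. Arrange each $\widehat G^b$ as a row of blocks and each $\widehat H^c$ as a column of blocks. Then $d\widehat G^b_k\,d\widehat H^c_k=dG^b_k\,dH^c_k$, so $\Pi(F,G,H)=\Pi(F,\widehat G,\widehat H)$.

Apply Lemma~\ref{split} to each member, obtaining $\widehat G=U+W$ and $\widehat H=U'+W'$. Then $\|U\|_*,\|U'\|_*\le2$ and $\nu(U),\nu(U')\le3$. Consequently,
\[
|\Pi(F,G,H)-\Pi(F,U,U')|\le|\Pi(F,W,\widehat H)|+|\Pi(F,U,W')|\le3\gamma/18.
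\]
Now expand the increments of $\Lambda(F_k,U_k,U'_k)$. Terms with one or three differences are odd in $\omega_k$ and have mean zero. Since $U_0=0$, cyclic invariance gives
\[
\E\Lambda(F,U,U')=\Pi(F,U,U')+\Pi(U,U',F)+\Pi(U',F,U).
\]
The left-hand side has modulus at most $\kappa M^3$ by Lemma~\ref{blei}. The condition on the blocks gives $U^b_{k-1}\,d\widehat H^c_k=0$ and $d\widehat G^b_k\,(U')^c_{k-1}=0$. Hence
\[
\Pi(U,U',F)=-\Pi(U,W',F),\qquad\Pi(U',F,U)=-\Pi(U',F,W),
\]
and each of these has modulus at most $3\gamma/18$. Altogether $\gamma\le\kappa M^3+\gamma/2$.
\end{proof}

\begin{theorem}\label{ck}
Every space $C(K)$, with $K$ compact, has {\rm(dc$_3$)}.
\end{theorem}

\begin{proof}
Let $f$ be a martingale in the unit ball of $\ell_\infty^N$, viewed as a tuple of $1\times1$ matrices. With the signs from \eqref{cubic}, put $g=\sum_k\epsilon_kdf_k$. Then $\|g\|_*=\|f\|_*\le1$, so $V(P,f)=6\Pi(f,g,f)\le24\kappa M^3$ whenever $\|\Lambda\|\le1$. Every finite subset of $C(K)$ lies in a subspace 2-isomorphic to some $\ell_\infty^N$. Thus $[P]<\infty$ for each cubic form on $C(K)$, and Lemma~\ref{crit}(a) applies. Quadratic forms are covered by \cite[Theorem 1.6(e)]{KKV}.
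\end{proof}

\section{Delta-convex polynomials of higher degree}\label{S3}

The space $X$ has \emph{martingale cotype} $q\in[2,\infty)$ if $\sum_k\E\|dg_k\|^q\le C\,\E\|g_n\|^q$ for all finite martingales $g$, with arbitrary filtrations. This holds if $X$ is a UMD-space of cotype $q$: apply the cotype inequality pointwise, and then the UMD inequality in $L_q$ for general martingales. It also holds if $X$ has modulus of convexity of power type $q$ \cite{Pi}.

The next lemma passes from local approximations of a function to the function itself. Its stopping times are those used to estimate the $p$-variation of martingales (see \cite{PX}).

\begin{lemma}\label{scales}
Let $X$ have martingale cotype $q<s$. Let $\phi$ and $T_x$ $(x\in B_X)$ be functions on $X$ such that, whenever $x,y\in B_X$ and $\|x-y\|\le r\le3$,
\[
|\phi(y)-T_x(y)|\le C\|x-y\|^s,\qquad[T_x]\le C,\qquad[T_x-T_y]_{x+rB_X}\le Cr^s.
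\]
Then $[\phi]<\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a $B_X$-valued martingale. For $m\ge0$ put $r_m=2^{1-m}$, $y_0^m=f_0$, and
\[
y_k^m=\begin{cases}y_{k-1}^m&\text{if }\|f_k-y_{k-1}^m\|\le r_m,\\ f_k&\text{otherwise.}\end{cases}
\]
Then $\|f_k-y_k^m\|\le r_m$ and $y_k^0=f_0$. Let $N_m$ be the number of changes of $y^m$. Sampling $f$ at the successive times of change (and at $n$ when these are exhausted) gives a general $B_X$-valued martingale with $N_m$ increments longer than $r_m$. Hence $\E N_m\le Cr_m^{-q}$.

Write $T_k^m=T_{y_{k-1}^m}$. If $df_k\ne0$, let $\mu=\mu(k)\ge0$ be the largest $m$ with $\|df_k\|\le2r_m$. We apply $\Delta^2$ at $(f_{k-1},df_k)$ to
\begin{equation}\label{tele}
\phi=T_{f_0}+\sum_{m=1}^{\mu}(T_k^m-T_k^{m-1})+(\phi-T_k^\mu).
\end{equation}
The first term contributes at most $[T_{f_0}]\le C$ to $V(\phi,f)$. The points $f_{k-1}$ and $f_{k-1}\pm df_k$ of $B_X$ lie within $3r_\mu<3\|df_k\|$ of $y_{k-1}^\mu$. So the last term contributes at most $C\,\E\sum_k\|df_k\|^s\le C\,\E\sum_k\|df_k\|^q\le C$.

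Fix $m\ge1$. Call $j<n$ a \emph{start} if $j=0$ or if one of $y^{m-1},y^m$ changes at time $j$. Condition on an atom of $\Sigma_j$ on which $j$ is a start, and let $j'$ be the next start, or $n$ if there is none. For $j<k\le j'$, the function $T_k^m-T_k^{m-1}$ equals $T_x-T_y$, where $x=y_j^m$, $y=y_j^{m-1}$ and $\|x-y\|\le3r_m$. A step with $\|df_k\|>2r_m$ forces $y^m$ to change, so it can only be the step $k=j'$. Since $\|df_k\|$ is $\Sigma_{k-1}$-measurable, omitting such a step leaves a stopped martingale. Its values lie in $x+3r_mB_X$, so its contribution is at most $Cr_m^s$. Summing over the starts,
\begin{align*}
\E\sum_{k:\,\|df_k\|\le2r_m}|\Delta^2(T_k^m-T_k^{m-1})(f_{k-1},df_k)|
&\le Cr_m^s\,\E(1+N_{m-1}+N_m)\\
&\le Cr_m^{s-q}.
\end{align*}
This is summable in $m$, which takes care of the middle terms of \eqref{tele}.
\end{proof}

\begin{theorem}\label{hess}
Let $X$ have martingale cotype $q<3$. A polynomial $P$ on $X$ is delta-convex if and only if $P''(x)\colon X\to X^*$ is a UMD-operator for each $x\in X$.
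\end{theorem}

\begin{proof}
Put $Q_x(h)=\frac12P''(x)(h,h)$. By \cite[Theorem 2.12]{KKV}, $P''(x)$ is a UMD-operator iff $Q_x$ is delta-convex. Necessity follows, since $Q_x$ is a linear combination of the functions $h\mapsto P(x+jh)$, $0\le j\le\deg P$.

Conversely, let every $Q_x$ be delta-convex. Then $[Q_x]<\infty$ by Fact~\ref{kkv} and homogeneity. Consider all the polynomials $x\mapsto\E\sum_k\epsilon_k\Delta^2Q_x(f_{k-1},df_k)$, where $f$ is $B_X$-valued and the $\epsilon_k$ are sign-valued functions. They have bounded degree and are pointwise bounded. By Baire's theorem they are uniformly bounded on some ball, hence uniformly bounded and uniformly Lipschitz on $B_X$. Thus $[Q_x]\le C$ and $[Q_x-Q_y]\le C\|x-y\|$ for $x,y\in B_X$.

Let $T_x$ be the second order Taylor polynomial of $P$ at $x$. Then $[T_x]=[Q_x]$ and $[T_x-T_y]_{x+rB_X}=r^2[Q_x-Q_y]$. Lemma~\ref{scales} with $s=3$ gives $[P]<\infty$. The same holds for the dilates of $P$, so Lemma~\ref{crit}(a) applies.
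\end{proof}

\begin{proposition}\label{red}
Let $X$ have martingale cotype $q$, and let $s=d+\alpha>q$, with $d$ an integer and $0<\alpha\le1$. Then {\rm(dc$_d$)} implies {\rm(C$^s$dc)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{crit}(b), translation and dilation, there is one constant $C$ such that $[Q]_B\le C\sup_B|Q|$ for all balls $B$ and all polynomials $Q$ of degree at most $d$. Let $\phi$ be of class $C^s$, and let $T_x$ be its Taylor polynomial of order $d$ at $x$. Then $|\phi(z)-T_x(z)|\le C\|z-x\|^s$ for $x,z\in4B_X$. So $|T_x|\le C$ on $B_X$ and $|T_x-T_y|\le Cr^s$ on $x+rB_X$, whenever $x,y\in B_X$ and $\|x-y\|\le r\le3$. Lemma~\ref{scales} gives $[\phi]<\infty$. Apply this to the dilates of $\phi$ and use Lemma~\ref{crit}(a).
\end{proof}

We turn to two obstructions. Let $L_p^n$ be $\ell_p^n$ with the counting measure normalized. The first construction exploits the triangular truncation of the Hilbert matrix, as does Mei's example of a matrix paraproduct \cite{Mei}. Put
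\[
h_{jk}=\frac1{j-k-1/2},\qquad P_n(x,y)=\frac1n\sum_{j,k=1}^nh_{jk}x_j^2y_k^2 .
\]
The matrix $(h_{jk})$ has norm at most $\pi$ on $\ell_2^n$, being a Toeplitz matrix with a symbol of modulus $\pi$.

\begin{lemma}\label{quartic}
On $L_4^{2n}$ we have $\|P_n\|\le\pi$ and $[P_n]\ge\log n$.
\end{lemma}

\begin{proof}
First, $|P_n(x,y)|\le\frac\pi n(\sum x_j^4)^{1/2}(\sum y_k^4)^{1/2}\le\pi\|(x,y)\|^4$. Let $f$ start at 0 and change the coordinates $x_1,y_1,x_2,y_2,\dots$, in this order, to independent random signs. It stays in the unit ball. When $x_j$ changes, the second difference of $P_n$ equals $\frac2n\sum_{k<j}h_{jk}\ge\frac2n\log j$. So $V(P_n,f)\ge\frac2n\log n!\ge\log n$.
\end{proof}

For $s=d+\alpha>2$, let $\mathcal E_s(X)$ be the Banach space of functions $\phi$ that vanish at 0 with their first $d$ derivatives and for which $\phi^{(d)}$ is $\alpha$-H\"older on all of $X$. The norm is the H\"older constant.

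\begin{lemma}\label{takagi}
Let $s>2$ and $n=2^L$. There is $\phi\in\mathcal E_s(L_s^n)$ with $\|\phi\|_{\mathcal E_s}\le C$ and $[\phi]\ge c\sqrt L$, where $c,C$ do not depend on $L$.
\end{lemma}

\begin{proof}
Let $I$ run over the dyadic subintervals of $\{1,\dots,n\}$ of normalized measure $|I|=2^{-l}$, $0\le l<L$. Denote the left and right halves of $I$ by $I_-,I_+$, and let $|x|_I^2$ be the mean of $x^2$ on $I$. Fix $\chi\in C^\infty(\R^2)$ supported in $S=[\frac34,\frac54]\times[-\frac14,\frac14]$ with $\chi(1,0)=1$. For signs $\sigma_l$ to be chosen, put
\[
\chi_I(x)=\chi\bigl(|x|_{I_-}^2,|x|_{I_+}^2\bigr),\qquad\phi_l=\sum_{|I|=2^{-l}}|I|\chi_I,\qquad\phi=\sum_{l<L}\sigma_l\phi_l .
\]
These functions vanish near 0.

Let $\mathcal J(x)=\{I:(|x|_{I_-}^2,|x|_{I_+}^2)\in S\}$ and $u_I=\exp(-|x|_I^2)$. The number $\frac12(u_{I_-}+u_{I_+})-u_I$ is always nonnegative, and is at least $c$ for $I\in\mathcal J(x)$. Multiplying by $|I|$ and telescoping gives $\sum_{I\in\mathcal J(x),\,I\subset J}|I|\le C|J|$ for each dyadic $J$. The dyadic Carleson embedding theorem, applied to $h^2$ with the exponent $s/2>1$, now yields
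\begin{equation}\label{carl}
\sum_{I\in\mathcal J(x)}|I|\,|h|_I^s\le C\|h\|^s\qquad(x,h\in L_s^n).
\end{equation}
The function $\chi_I$ vanishes where $|x|_I\ge1$. So its derivatives up to order $d+1$ are bounded with respect to the seminorm $|\cdot|_I$, uniformly in $x$, $I$ and $n$. They vanish at $x$ unless $I\in\mathcal J(x)$. Using $\min\{1,t\}\le t^\alpha$, H\"older's inequality and \eqref{carl}, we get
\begin{align*}
|(\phi^{(d)}(x)-\phi^{(d)}(y))(h,\dots,h)|
&\le C\sum_{I\in\mathcal J(x)\cup\mathcal J(y)}|I|\,|x-y|_I^\alpha|h|_I^d\\
&\le C\|x-y\|^\alpha\|h\|^d.
\end{align*}
Thus $\|\phi\|_{\mathcal E_s}\le C$ for every choice of signs.

Consider the martingale $f_k=(\omega_1,\dots,\omega_k,0,\dots,0)$. The number $\phi_l(f_k)$ does not depend on $\omega$. It equals 0 when $k$ is a multiple of $2^{-l}n$, and $2^{-l}$ halfway between consecutive multiples. Hence the numbers $b_{lk}=\phi_l(f_k)-\phi_l(f_{k-1})$ satisfy $\sum_k|b_{lk}|\ge2$. By Khintchine's inequality,
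\[
\E_\sigma V(\phi,f)=2\sum_k\E_\sigma\Bigl|\sum_l\sigma_lb_{lk}\Bigr|\ge\frac c{\sqrt L}\sum_{k,l}|b_{lk}|\ge c\sqrt L.
\]
So some choice of signs works.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a UMD-space. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] every $4$-homogeneous polynomial on $X$ is delta-convex;
\item[(ii)] every polynomial on $X$ is delta-convex;
\item[(iii)] $X$ has some cotype $q<4$.
\end{enumerate}
Moreover, for $s>2$, $X$ has {\rm(C$^s$dc)} if and only if it has some cotype $q<\min\{s,4\}$. Both cotype conditions are necessary in an arbitrary Banach space.
\end{theorem}

\begin{proof}
Let $X$ be any Banach space failing (iii). Take $A\colon X\to L_4^{2n}$ from Fact~\ref{quot}. By Lemma~\ref{quartic} and \eqref{lift}, $\|P_n\circ A\|\le4^4\pi$ and $[P_n\circ A]\ge\log n$. By Lemma~\ref{crit}(b), (i) fails, and so do (ii) and (C$^s$dc). If $X$ has no cotype $q<s$, the same argument, with $A\colon X\to L_s^n$ and Lemma~\ref{takagi}, shows that some element of $\mathcal E_s(X)$ is not delta-convex.

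Now let $X$ be a UMD-space of cotype $q<t:=\min\{s,4\}$. It has martingale cotype $q$, and it has (dc$_3$) by Theorem~\ref{umd3}. Since $t=d+\alpha$ with $d\le3$, Proposition~\ref{red} gives (C$^t$dc), and hence (C$^s$dc). The case $s=4$ proves (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Further results and open problems}\label{S4}

We can now carry \cite[Theorem 3.3]{KKV} over to all higher degrees and orders of smoothness.

\begin{theorem}\label{Lp}
Let $X=L_p(\mu)$ be infinite-dimensional, $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] For $m\ge3$, $X$ has {\rm(D$_m$)} iff $p=2$.
\item[(b)] $X$ has {\rm(dc$_3$)} iff $p>1$.
\item[(c)] For $m\ge4$, $X$ has {\rm(dc$_m$)} iff $1<p<4$.
\item[(d)] For $s>2$, $X$ has {\rm(C$^s$dc)} iff $1<p<\min\{s,4\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{hilbert}. The space $L_1(\mu)$ fails (dc$_2$) by \cite[Theorem 3.3]{KKV}. For $1<p<\infty$, $X$ is a UMD-space whose best cotype is $\max\{2,p\}$. Finally, $L_\infty(\mu)$ is a $C(K)$ space without finite cotype. Apply Theorems~\ref{umd3}, \ref{ck} and~\ref{main}.
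\end{proof}

In particular, for $2<p<4$, Zelen\'y's $C^{1,1}$ counterexample on $\ell_p$ \cite{Zel} can be replaced by one of class $C^p$, but by none of class $C^s$ with $s>p$.

\subsection*{Limits of the operator criterion}
Both examples below use the martingale $(x,y)$ from the proof of Lemma~\ref{quartic}. Only one of $x,y$ moves at each step, so the matrix $x\otimes y=(x_jy_k)$ is a martingale as well. Note also that $V(\phi,f)$ depends only on the scalar process $(\phi(f_k))$.

\begin{example}
The space $\mathcal K$ of compact operators on $\ell_2$ has {\rm(D$_2$)} but fails {\rm(dc$_3$)}.
\end{example}

\begin{proof}
Since $\mathcal K$ has the approximation property and its dual has cotype 2, it has (D$_2$) by \cite[Theorem 1.6(b)]{KKV}. The cubic form $(t_{jk})\mapsto\sum_{j,k\le n}t_{j,n+1}t_{jk}t_{n+1,k}$ has norm at most 1. Border the matrix $(h_{jk}x_jy_k)$ by the column $x/\sqrt n$, the row $y/\sqrt n$ and a zero corner. This gives a martingale bounded by $\pi+1$, along which the form equals $P_n(x,y)$. The resulting variation is at least $\log n$, so (dc$_3$) fails by Lemma~\ref{crit}(b).
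\end{proof}

\begin{example}
There are a space $X$ of martingale cotype $3$ and a cubic form $P$ on $X$ which is not delta-convex, although every $P''(x)$ is a UMD-operator.
\end{example}

\begin{proof}
Let $n\ge2$ and $L=\log n$. Let $Z_n^0$ and $Z_n^1$ be the space of complex $n\times n$ matrices with the respective norms
\[
\|(h_{jk}a_{jk})\|_{\ell_2^n\to\ell_2^n}\qquad\text{and}\qquad\Bigl(\frac1n\sum_{j,k}|h_{jk}||a_{jk}|^2\Bigr)^{1/2}.
\]
Let $Z_n=[Z_n^0,Z_n^1]_{2/3}$ be the complex interpolation space. In this proof the spaces $L_p^n$ are complex too. The form $\tau_n(a,x,y)=\frac1n\sum h_{jk}a_{jk}x_jy_k$ has norm at most 1 on $Z_n^0\times L_2^n\times L_2^n$. The row and column sums of $(|h_{jk}|)$ are at most $CL$, so by Cauchy--Schwarz it has norm at most $CL^{1/2}$ on $Z_n^1\times L_4^n\times L_4^n$. By multilinear interpolation \cite[Theorem 4.4.1]{BL}, the forms $L^{-1/3}\tau_n$ are uniformly bounded on $Z_n\times L_3^n\times L_3^n$.

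Along our martingale, $\|x\otimes y\|_{Z_n}\le\pi^{1/3}(CL^{1/2})^{2/3}$ and $\tau_n(x\otimes y,x,y)=P_n(x,y)$. So the martingales $g=(L^{-1/3}x\otimes y,x,y)$ are uniformly bounded, while $V(L^{-1/3}\operatorname{Re}\tau_n,g)\ge L^{1/3}$.

Let $Z$ be the $\ell_3$-sum of the spaces $Z_n$, let $Y$ be that of the spaces $L_3^n\oplus_3L_3^n$, and regard $X=Z\oplus_3Y$ as a real space. Apply Lemma~\ref{crit}(b) to the space of cubic forms on $X$ that are linear in the $Z$-variable. It shows that one of them, $P$, is not delta-convex. Each second derivative of $P$ vanishes on $Z\times Z$. As an operator, it is therefore the sum of one factoring through $Y$ and one factoring through $Y^*$, and both of these are UMD-spaces.

Finally, the map $(a,b)\mapsto(\frac{a+b}2,\frac{a-b}2)$ has norm 1 on $\ell_\infty^2(Z_n^0)$ and $2^{-1/2}$ on $\ell_2^2(Z_n^1)$, hence at most $2^{-1/3}$ on $\ell_3^2(Z_n)$. This is Clarkson's inequality with exponent 3, which holds also in $L_3^n$ and passes to $\ell_3$-sums. So $X$ has modulus of convexity of power type 3.
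\end{proof}

\subsection*{Spaces without the UMD property}
The spaces $\mathcal K$ and $\ell_4$ show that (dc$_2$), (dc$_3$) and (dc$_4$) are distinct. For UMD-spaces the scale stops there, by Theorem~\ref{main}. We have not been able to decide whether it always does.

\begin{problem}
Does (dc$_4$) imply (dc$_m$) for all $m$ in every Banach space?
\end{problem}

By Proposition~\ref{red}, a positive answer would follow from one to the next question.

\begin{problem}
Does (dc$_4$) imply martingale cotype $q$ for some $q<4$?
\end{problem}

\end{document}
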